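# Optimal contests are tiered

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many different prizes an effort-maximizing contest awards when abilities are private and effort costs are convex. For almost every smooth distribution of abilities, the optimal contest among $n$ agents awards on the order of $\sqrt{n\log n}$ different prizes. All but a vanishing fraction of adjacent ranks are therefore paid equally. The lower bound holds for every smooth distribution. The upper bound can fail, but a random perturbation of the distribution of size $n^{-100}$ restores it with probability at least $1-e^{-\sqrt n}$. The same bound governs grading: the optimal scheme generically randomizes over only $O(\sqrt{n\log n})$ cutoffs, and under quadratic costs and top-heavy wages it sorts the middle of the class into only that many tiers.

## 1 Introduction

Anyone who rewards people by rank must decide how finely to distinguish between ranks. A tournament organizer can pay every position differently or pay in brackets. A teacher can publish the class ranking or report a few grades. When agents privately know their abilities and costs are linear, this choice is well understood. A cash budget should go entirely to the winner (Moldovanu and Sela, 2001), and the best grading scheme is fine or coarse according to the shape of the ability distribution (Goel, 2022).

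Much less is known when the marginal cost of effort is increasing. Moldovanu and Sela show that a second prize can then be worthwhile. Olszewski and Siegel (2020) solve the limit problem with many agents and find that prizes should decline gradually with rank. To our knowledge, the structure of the exact optimum with finitely many agents has remained open. Goel (2022) asks in particular whether it can award equal intermediate prizes, in contrast to the winner-takes-all and descending schedules found in earlier work.

We show that equal intermediate prizes are the rule. Fix a convex cost function satisfying mild regularity conditions, such as $c(x)=x^\gamma$ with $\gamma>1$. For almost every distribution of abilities, the number of different prizes in the optimal contest lies between two constant multiples of $\sqrt{n\log n}$ (Theorem 1). No shape restriction is placed on the distribution. Thus, where the limit schedule declines gradually, the exact optimum approaches it by a staircase whose treads grow long.

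The reason is that an agent who knows her ability still knows her rank only up to about $\sqrt n$ positions. The designer has $n-1$ prize differences to choose, but up to polynomially small errors they move incentives in only about $\sqrt{n\log n}$ directions. Each strictly positive difference must satisfy a first-order condition with equality. Satisfying many more equalities than there are effective directions requires a coincidence, so most differences end up at zero. On the other hand, much wider tiers would leave visible ripples in the effort schedule, and convex costs make ripples wasteful.

We then turn to grades that are valued for what they signal, allowing the designer to randomize. We characterize the optimal scheme under convex costs, and show that it is generically a lottery over deterministic schemes that agree on all but $O(\sqrt{n\log n})$ cutoffs. If costs are quadratic and wages are concentrated at the top, the middle of the class is sorted into only $O(\sqrt{n\log n})$ tiers. This holds even for distributions under which linear costs would call for revealing every rank.

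The qualification "almost every" cannot be removed: we give an environment in which all $n$ prizes differ for every $n$. For power costs, however, we show that every smooth distribution leads to a tier containing at least a constant multiple of $\sqrt n$ ranks.

### Literature review

With identical agents and convex costs, Fang, Noe and Strack (2020) show that prize inequality reduces effort, so everyone but the last agent should be paid equally. Golrezaei, Hajiaghayi and Shin (2026) obtain equal intermediate prizes for identical agents under a broad class of objectives. Baranski and Goel (2024) study the effect of prize inequality with finitely many types. With a continuum of types and convex costs, Zhang (2024) solves for the optimal mechanism when rewards may depend on more than rank. We keep the rank-order format and describe its exact optimum.

Coarse grading is studied by Moldovanu, Sela and Shi (2007), Dubey and Geanakoplos (2010), and Immorlica, Stoddard and Syrgkanis (2015). Our grading model is that of Goel (2022), with randomization added. Random ratings and their description by majorization appear in Saeedi and Shourideh (2020) and Xiao (2026). Ironing under majorization constraints is a standard tool (Myerson, 1981; Kleiner, Moldovanu and Strack, 2021), and our Lemma 4 and Proposition 2 are adaptations of it.[^1] The new results are the bounds on the number of tiers.

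[^1]: See also the recent preprint *Optimal Grading: A Unified Approach* (arXiv:2608.23407), whose full text we have not seen.

Mathematically, our question concerns the support size of an optimal mixture. Polyanskiy and Wu (2020) show that maximum likelihood mixtures are sparse. Closest in spirit to our upper bound is Jiang (2026), who shows that randomly reweighting the likelihood makes the exact maximizer sparse. Here the perturbed object is the ability distribution, which enters the first-order conditions nonlinearly, and there are majorization constraints. Our lower bound uses the principle that a sparse mixture of Gaussians cannot be very flat. That principle underlies lower bounds in information theory by Wang, Barletta and Dytso (2025) and, in a binomial form, by Baniasadi et al. (2026).

Section 2 sets out the model. Section 3 counts the tiers of the optimal contest, Section 4 treats grading, and Section 5 concludes. The proofs are in the appendix.

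## 2 Model

There are $n\ge3$ risk-neutral agents. Their private types are drawn independently from a distribution $F$ on $[\underline\theta,\overline\theta]\subset(0,\infty)$. A *contest* is a vector $v_1\ge\dots\ge v_n$. Agents choose efforts simultaneously, and an agent of type $\theta$ who exerts effort $x$ and finishes in position $i$ earns $v_i-\theta c(x)$. The designer maximizes expected effort in the symmetric Bayes-Nash equilibrium. We write $g=c^{-1}$ and maintain the following assumption.

**Assumption 1.** The cost $c$ is continuous on $[0,\infty)$ and $C^3$ on $(0,\infty)$, with $c(0)=0$, $c'>0$, $c''>0$ and $c'(x)\to\infty$. There is $A\ge2$ such that for all $y>0$,
$$|g''(y)|\le A\,g'(y)/y\qquad\text{and}\qquad |g''(y)|\le A\,(1+g'(y))^A. \tag{1}$$

Examples are $x^\gamma$ for $\gamma>1$, $x+x^2$, and $e^x-1$. The first inequality implies $g'(\lambda y)\ge\lambda^{-A}g'(y)$ for $\lambda\ge1$.

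We describe $F$ by the type $\theta(t)=F^{-1}(t)$ and the *ability* $\nu(t)=1/\theta(t)$ at quantile $t$. Fix an integer $r\ge3$. The distributions we consider form the open set
$$\mathcal A=\{\nu\in C^r[0,1]:\ \nu>0\text{ and }\nu'<0\text{ on }[0,1]\}.$$
They are exactly those with a positive $C^{r-1}$ density on a compact interval in $(0,\infty)$.

A Borel subset of $C^r[0,1]$ is *negligible* if some Borel probability measure assigns zero mass to all of its translates. This is the standard extension of Lebesgue measure zero to function spaces (Hunt, Sauer and Yorke, 1992). A property holds for *almost every distribution* if it holds on $\mathcal A$ outside a negligible set.

The designer's resources are a *pool* $v_1^*\ge\dots\ge v_n^*$ with positive *surplus* $\beta=\frac1n\sum_i(v_i^*-v_n^*)$. Let $Y_k=v_1+\dots+v_k$ with $Y_0=0$, and define $Y_k^*$ likewise. A contest is *feasible* if $Y_k\le Y_k^*$ for all $k$, with equality at $k=n$. The pool $(n\beta,0,\dots,0)$ gives the classical *budget problem* of dividing $n\beta$ into nonnegative prizes. Grading gives another pool, described in Section 4.

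Let $d_k=v_k-v_{k+1}$ for $1\le k\le n-1$. We call $k$ a *step* if $d_k>0$. The steps cut the ranks into *tiers* of equally paid positions. A step is *sharp* if $Y_k=Y_k^*$ and *soft* otherwise. In the budget problem at most one step is sharp, namely the one after the last positive prize.

### Notation and Facts

Integrals are over $[0,1]$ unless indicated, and $K$ denotes a positive constant that is independent of $n$ and may change from line to line. For $1\le k\le n-1$, let
$$b_k(t)=(n-1)\binom{n-2}{k-1}t^{k-1}(1-t)^{n-1-k}.$$
This is the density of a $\mathrm{Beta}(k,n-k)$ variable $B_k$, whose mean is $k/n$. The polynomials $b_k$ are linearly independent and sum to $n-1$. Let $T_j(t)=\cos(j\arccos(2t-1))$ be the Chebyshev polynomials on $[0,1]$, and let $\omega_n=4\sqrt{(\log n)/n}$.

**Lemma 1.**

1. For large $n$, $b_k(t)\le n^{-20}$ whenever $|t-k/n|\ge\omega_n$.
2. The $j$th Chebyshev coefficient of $b_k$ is at most $2ne^{-j^2/(2n)}$ in absolute value.
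3. If $s=k/n$ lies in a fixed compact subset of $(0,1)$, then $B_k$ can be coupled with a standard normal $Z$ so that $\mathbb E\big|B_k-s-\sqrt{s(1-s)/n}\,Z\big|\le K/n$.

For $M\ge1$, let $\mathcal K_M=\{\nu\in C^r[0,1]:1/M\le\nu\le M,\ |\nu'|\le M\}$, and call a pool *$M$-bounded* if $1/M\le\beta\le M$.

## 3 Equilibrium and optimal prizes

We start from the known equilibrium (Moldovanu and Sela, 2001; Goel, 2022, Lemma 4), rewritten in terms of prize differences.

**Lemma 2.** In the symmetric equilibrium of contest $v$, the agent at quantile $t$ exerts effort $g(C(t))$, where
$$C(t)=\int_t^1q(s)\nu(s)\,ds,\qquad q=\sum_kd_kb_k.$$

The designer therefore maximizes $\Phi(v)=\int g(C)$ over feasible contests. This problem makes sense for every positive $\nu$, monotone or not.

### 3.1 The value of a step

For a nonconstant contest, define
$$\psi=g'(C),\qquad \Psi(t)=\int_0^t\psi,\qquad \Lambda_k=\int b_k\,\nu\,\Psi .$$
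The function $\psi$ is increasing, so $\Psi$ is convex. The number $\Lambda_k$ is the marginal effect of $d_k$ on expected effort.

**Lemma 3.** The optimal contest is unique and nonconstant. A feasible nonconstant contest $v$ is optimal if and only if
$$\sum_k\tilde d_k\Lambda_k\le\sum_kd_k\Lambda_k\quad\text{for every feasible }\tilde v. \tag{2}$$
If $\nu\in\mathcal K_M$ and the pool is $M$-bounded, then for a constant $K=K(c,M)$ the optimum satisfies
$$\sum_kd_k\le Mn,\quad \int C\le K,\quad \int\psi C\le K,\quad\int\Psi\le K,\quad \psi(t)\le\frac K{(1-t)^2}. \tag{3}$$

### 3.2 Counting tiers

Our main result is the following.

**Theorem 1.** For almost every distribution and every $\beta>0$, there are constants $0<\kappa<K$ such that, for all large $n$, the number of different prizes in the solution of the budget problem lies between
$$\kappa\sqrt{n\log n}\qquad\text{and}\qquad K\sqrt{n\log n}.$$

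For power costs the optimal contest scales with the budget, so the theorem also covers a fixed total budget.

The upper bound comes from a stronger statement, which holds for each finite $n$ and for all pools at once. It is a smoothed bound in the sense of Spielman and Teng (2004). Let $Z_0,Z_1,\dots$ be independent standard normal variables, and set
$$\xi=\sum_{j\ge0}(1+j)^{-2r-2}Z_jT_j .$$
Since $\|T_j\|_{C^r}\le K(1+j)^{2r}$, the series converges in $C^r[0,1]$ almost surely.

**Theorem 2.** For every $M\ge1$ there is $K=K(c,r,M)$ for which the following hold.

1. Let $n\ge3$, $\delta\in(0,1]$ and $\nu_0\in C^r[0,1]$, and put $\nu=\nu_0+\delta\xi$. Outside an event of probability at most $e^{-\sqrt n}$, if $\nu\in\mathcal K_M$, then the optimal contest of every $M$-bounded pool has fewer than $K\sqrt{n\log(n/\delta)}$ soft steps.
2. For almost every distribution $\nu\in\mathcal K_M$ and all large $n$, the optimal contest of every $M$-bounded pool has fewer than $K\sqrt{n\log n}$ soft steps. The exceptional set can be chosen independently of $M$.

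The size of the perturbation enters only through its logarithm. Taking $\delta=n^{-100}$ changes only the constant, and any $\delta=e^{-o(n)}$ leaves only $o(n)$ soft steps.

The proof compares two counts. By Lemma 1(2), all candidate contests fall into $\exp(O(\sqrt n\log^{3/2}n))$ classes whose members give almost identical incentives. Within one class, $N$ soft steps impose $N$ equations on $\nu$. We show that a perturbed $\nu$ nearly solves them with probability at most $n^{-4N}$. The main difficulty is that changing $\nu$ also changes equilibrium effort, which could offset the direct effect. We construct $N/2$ directions in which it provably does not.

The lower bound requires no genericity.

**Theorem 3.** For every $\nu\in\mathcal A$ and $\beta>0$, there is $\kappa>0$ such that the solution of the budget problem has at least $\kappa\sqrt{n\log n}$ steps for all large $n$.

To prove Theorem 3, we find an interval of quantiles on which $C$ is within roughly $n^{-3/4}$, in mean square, of a smooth strictly decreasing function. We then use a band-limited test function to show that this accuracy is impossible unless most of the interval lies within $O(1/\sqrt{n\log n})$ of the position $k/n$ of a step.

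The next example shows that the exceptional set in Theorem 1 can be nonempty.

**Example.** Let $F$ be uniform on $[1,2]$ and let $\beta=5/9$. Take a cost satisfying Assumption 1 with $g(y)=y-y^2/2$ on $[0,2/3]$. Consider the contest with $v_n=0$ and
$$d_k=\frac{2}{3(n-1)}\Big(1+\frac{k-1}{n-2}\Big).$$
Then $q=\frac23(1+t)$, the per capita budget is $\int tq=5/9$, and $C=\frac23(1-t)$. Hence $\nu\Psi=t/3$ and $\Lambda_k=k/(3n)$. Condition (2) holds, so for every $n$ the optimal contest has $n$ different prizes.

Such an example is impossible when the first unit of effort is free at the margin, as it is for power costs.

**Proposition 1.** Suppose $c'(0+)=0$. For every $\nu\in\mathcal A$ and $\beta>0$ there is $\kappa>0$ such that, for all large $n$, the solution of the budget problem gives the same positive prize to at least $\kappa\sqrt n$ ranks.

## 4 Grading schemes

Following Goel (2022), suppose that the prizes are wages. There is a continuous, strictly decreasing wage function $w:[\underline\theta,\overline\theta]\to\mathbb R_+$. The market believes that abler agents work harder, and pays each agent the expectation of $w(\theta)$ given her grade. An agent known to be ranked $i$ would earn $v_i^*=\mathbb E[w(\theta_{(i)})]$, where $\theta_{(i)}$ is the $i$th lowest type. These numbers form the pool.

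### 4.1 Contests induced by grading schemes

A *grading scheme* assigns to each rank a probability distribution over a finite set of grades. It induces the contest in which $v_i$ is the expected wage of rank $i$. We consider schemes for which $v$ is weakly decreasing, so that the market's belief is confirmed in equilibrium.

A *deterministic* scheme chooses cutoffs and gives a common grade to the ranks between consecutive cutoffs. It averages $v^*$ over each such block. A *lottery* over deterministic schemes is drawn after efforts are chosen and is announced together with the grades.

**Lemma 4.** Every grading scheme induces a feasible contest. Conversely, a feasible contest $v$ with $s$ soft steps is induced by a lottery over at most $s+1$ deterministic schemes. Each of these has a cutoff at every sharp step of $v$, and its remaining cutoffs are soft steps of $v$.

Thus a sharp step is a cutoff that is always used, and a soft step is a cutoff that is used at random. Ranks in the same tier always receive the same grade.

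### 4.2 Effort-maximizing grading schemes

The optimal scheme irons the marginal effects that it generates itself. Put $\Lambda_0=\Lambda_n=0$, and let $\bar\Lambda$ be the least concave majorant of $k\mapsto\Lambda_k$.

**Proposition 2.** A feasible nonconstant contest is optimal if and only if its $\Lambda_k$ are finite, $\Lambda_k=\bar\Lambda_k$ at each of its steps, and $Y_k=Y_k^*$ at each kink of $\bar\Lambda$.

This condition places no evident limit on the amount of randomization. Theorem 2 does.

**Theorem 4.** For almost every distribution, the following hold.

1. For every wage function there is $K$ such that, for all large $n$, expected effort is maximized by a lottery over at most $K\sqrt{n\log n}$ deterministic schemes. These schemes agree except at a common set of at most $K\sqrt{n\log n}$ cutoffs.
2. Suppose $c'(0+)=0$. For all $\varepsilon\in(0,1/2)$ and $\bar\beta>0$ there are $\eta,K>0$ with the following property. If
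$$\int_0^1\big(w(\theta(t))-w(\overline\theta)\big)dt=\bar\beta\qquad\text{and}\qquad\int_\varepsilon^1\big(w(\theta(t))-w(\overline\theta)\big)dt<\eta,$$
then for all large $n$ the optimal scheme sorts the ranks between $\varepsilon n$ and $(1-\varepsilon)n$ into at most $K\sqrt{n\log n}$ tiers.

To prove the second part, we show that a sharp step in the middle of the class would leave too little reward for the agents below it. All middle steps are then soft, and Theorem 2 applies.

The contrast with linear costs is stark. Goel (2022, Theorem 3) shows that if $t\nu(t)$ is increasing and concave, then revealing every rank is optimal under linear costs, whatever the wage function. This covers an open set of distributions, including all those close to the uniform distribution on $[1,2]$. For almost every one of them, quadratic costs and sufficiently top-heavy wages make the optimal scheme coarse.

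## 5 Conclusion

With private abilities and convex costs, the optimal contest generically has on the order of $\sqrt{n\log n}$ tiers. The same quantity bounds the number of cutoffs over which an optimal grading scheme randomizes. Tiers arise here without administrative costs or measurement error, because agents are uncertain about the abilities of their rivals.

Two limits of the analysis should be kept in mind. First, the results describe the exact optimum, and nearly optimal contests may be much coarser or much finer. Second, the generic upper bound does not settle any single specification, such as uniform types with quadratic costs. There we prove only Theorem 3 and Proposition 1. Such specifications may well have more tiers, as the faster growth found for the Gaussian channel by Firdaus, Barletta and Dytso (2026) suggests.

## References

Baniasadi, M., A. Favano, L. Barletta and A. Dytso (2026): "An improved lower bound on support size of capacity-achieving inputs for the binomial channel," arXiv:2605.12472.

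Baranski, A. and S. Goel (2024): "The effect of competition in contests: A unifying approach," arXiv:2410.04970.

Chen, L. H. Y., L. Goldstein and Q.-M. Shao (2011): *Normal Approximation by Stein's Method*, Springer.

Dubey, P. and J. Geanakoplos (2010): "Grading exams: 100, 99, 98, … or A, B, C?" *Games and Economic Behavior*, 69, 72–94.

Fang, D., T. Noe and P. Strack (2020): "Turning up the heat: The discouraging effect of competition in contests," *Journal of Political Economy*, 128, 1940–1975.

Firdaus, I. M. T. H., L. Barletta and A. Dytso (2026): "An $A^{4/3}$ lower bound on the support cardinality of the amplitude-constrained AWGN channel," arXiv:2612.01667.

Goel, S. (2022): "Optimal grading contests," arXiv:2205.05207.

Golrezaei, N., M. Hajiaghayi and S. Shin (2026): "Optimal contest beyond convexity," arXiv:2604.04844.

Hunt, B., T. Sauer and J. Yorke (1992): "Prevalence: A translation-invariant 'almost every' on infinite-dimensional spaces," *Bulletin of the AMS*, 27, 217–238.

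Immorlica, N., G. Stoddard and V. Syrgkanis (2015): "Social status and badge design," *Proceedings of WWW*, 473–483.

Jiang, H. (2026): "Polylogarithmic sparsity of randomly reweighted NPMLEs for Gaussian mixtures," arXiv:2610.01088.

Kleiner, A., B. Moldovanu and P. Strack (2021): "Extreme points and majorization: Economic applications," *Econometrica*, 89, 1557–1593.

Lewis, D. R. (1978): "Finite dimensional subspaces of $L_p$," *Studia Mathematica*, 63, 207–212.

Moldovanu, B. and A. Sela (2001): "The optimal allocation of prizes in contests," *American Economic Review*, 91, 542–558.

Moldovanu, B., A. Sela and X. Shi (2007): "Contests for status," *Journal of Political Economy*, 115, 338–363.

Myerson, R. (1981): "Optimal auction design," *Mathematics of Operations Research*, 6, 58–73.

Olszewski, W. and R. Siegel (2020): "Performance-maximizing large contests," *Theoretical Economics*, 15, 57–88.

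Polyanskiy, Y. and Y. Wu (2020): "Self-regularizing property of nonparametric maximum likelihood estimator in mixture models," arXiv:2008.08244.

Saeedi, M. and A. Shourideh (2020): "Optimal rating design under moral hazard," arXiv:2008.09529.

Spielman, D. and S.-H. Teng (2004): "Smoothed analysis of algorithms," *Journal of the ACM*, 51, 385–463.

Wang, H., L. Barletta and A. Dytso (2025): "An improved lower bound on cardinality of support of the amplitude-constrained AWGN channel," preprint.

Xiao, P. (2026): "Incentivizing agents through ratings: The value of randomization," arXiv:2407.10525.

Zhang, M. (2024): "Optimal contests with incomplete information and convex effort costs," *Theoretical Economics*, 19, 95–129.

## Appendix A: Proofs for Section 2

**Proof of Lemma 1.** (1) We have $b_k(t)=(n-1)\Pr[\mathrm{Bin}(n-2,t)=k-1]$ and $\big|\frac{k-1}{n-2}-\frac kn\big|\le\frac1n$. Hoeffding's inequality gives $b_k(t)\le n\exp(-2(n-2)(\omega_n-1/n)^2)$, which is at most $n^{-20}$ for large $n$.

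(2) Put $t=\cos^2(z/2)$ with $z=x+iy$. Then $|t|+|1-t|=\cosh y\le e^{y^2/2}$, so the binomial theorem gives $|b_k|\le ne^{ny^2/2}$. The Chebyshev coefficients are the cosine coefficients in $z$. Shifting the contour to $y=j/n$ bounds the $j$th one by $2ne^{ny^2/2-jy}=2ne^{-j^2/(2n)}$.

(3) Write $B_k=X_1/X$, where $X=X_1+X_2$ and $X_1,X_2$ are independent gamma variables with shapes $k$ and $n-k$. The variable $R=(B_k-s)X=(1-s)X_1-sX_2$ has variance $ns(1-s)$. It is a sum of $n$ independent centered terms with bounded third moments. By Cauchy–Schwarz,
$$\mathbb E|B_k-s-R/n|=\mathbb E|(B_k-s)(1-X/n)|\le1/n.$$
The $L^1$ Berry–Esseen theorem (Chen, Goldstein and Shao, 2011, Chapter 4) says that a sum of independent centered terms with total variance one can be coupled with $Z$ so that the expected distance is at most a constant times the sum of the third absolute moments. Applying it to the standardized $R$ proves the claim. ∎

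## Appendix B: Proofs for Section 3

### B.1 Optimality conditions

**Proof of Lemma 3.** The feasible set is a compact polytope, $v\mapsto C$ is linear and injective on it, and $g$ is continuous and strictly concave. So the optimum exists and is unique. It is nonconstant because $\Phi(v^*)>0$.

For nonconstant $v$ we have $C>0$ on $[0,1)$. By monotone convergence, the derivative of $\Phi$ at $v$ toward $\tilde v$ is $\int\psi(\tilde C-C)$. Here $\int\psi C\le\int g(C)<\infty$, and Tonelli's theorem gives $\int\psi\tilde C=\sum_k\tilde d_k\Lambda_k$. Concavity now yields (2).

Feasibility implies $v_n\ge v_n^*$, so $\sum_kkd_k=\sum_i(v_i-v_n)\le n\beta$. Hence $\sum_kd_k\le Mn$ and $\int C=\int tq\nu\le M^2$. By Jensen's inequality, $\int\psi C\le\int g(C)\le g(M^2)$.

Let $\tilde v$ average the first $n-1$ entries of $v^*$ and keep the last. Then $\tilde d_{n-1}\ge\beta$, so $\tilde C(t)\ge(1-t^{n-1})/M^2\ge(1-t)/M^2$. By (2), $\int\Psi=\int(1-t)\psi\le M^2g(M^2)$. Since $\psi$ is increasing, this also bounds $\psi(t)(1-t)^2/2$. ∎

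Note that $d_k=2Y_k-Y_{k-1}-Y_{k+1}$, so contests correspond to concave sequences $Y$. For a step $k$, let $k^-<k<k^+$ be its neighbors in the set consisting of $0$, $n$ and the steps. The *tent at $k$* is the sequence that equals $1$ at $k$, vanishes outside $(k^-,k^+)$, and is linear on $[k^-,k]$ and on $[k,k^+]$.

**Lemma 5.** If $k$ is a soft step of a feasible contest, then $Y<Y^*$ on $(k^-,k^+)$. Adding a small multiple of the tent at $k$ to $Y$, of either sign, gives a feasible contest with the same steps.

*Proof.* On each of $[k^-,k]$ and $[k,k^+]$, the sequence $Y^*-Y$ is concave and nonnegative, and it is positive at $k$. So it is positive on $(k^-,k^+)$. The tent changes $d$ only at steps, where $d$ is strictly positive. ∎

### B.2 Proof of Theorem 2

Constants in this proof depend only on $(c,r,M)$. Let $\ell=\log(n/\delta)$ and $N=\lceil K_0\sqrt{n\ell}\,\rceil$, where $K_0$ is a large constant chosen last. We bound the probability of having at least $N$ soft steps. We may assume $N\le n$, so that
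$$n\ge K_0^2,\qquad N\ge K_0^2\,\ell,\qquad N\ge K_0\sqrt n.$$
Put $\varepsilon=e^{-K_1\ell}$ and $\varepsilon_1=e^{-K_2\ell}$. The constants $K_1$ and $K_2$ are chosen below, in this order, and do not depend on $K_0$. Call $q$ *relevant* if it comes from the optimal contest for some $\nu\in\mathcal K_M$ and some $M$-bounded pool.

**Step 1: There are few classes of contests.** By (3) and Lemma 1(2), the $j$th Chebyshev coefficient of a relevant $q$ is at most $2Mn^2e^{-j^2/(2n)}$ in absolute value. So for some $L=O(\sqrt{n\ell})$, the coefficients of index at least $L$ contribute at most $\varepsilon_1/4$ in the supremum norm. Round the first $L$ coefficients to a grid of mesh $\varepsilon_1/(2L)$. This divides the relevant $q$ into at most $\exp(K_3\ell\sqrt{n\ell})$ classes, each of diameter at most $\varepsilon_1$ in the supremum norm. Here $K_3$ depends on $K_2$ but not on $K_0$. Fix a representative of each class.

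**Step 2: Soft steps give equations.** Suppose an optimal contest has at least $N$ soft steps, and select $N$ of them. Adding the tent at one of these changes $q$ by a polynomial. The tents are linearly independent, and the map from $Y$ to $q$ is injective on sequences that vanish at $0$ and $n$. So these polynomials span a space $V$ of dimension $N$. By Lemma 5 and (2),
$$\int u\,\nu\,\Psi=0\qquad\text{for all }u\in V. \tag{4}$$
Each tent is determined by three integers, so there are at most $n^{3N}$ possible spaces $V$.

In Steps 3 to 5, we fix one such space $V$ and one class with representative $q_0$.

**Step 3: Test functions.** For $\nu\in\mathcal K_M$, let $C_\nu(t)=\int_t^1q_0\nu$, $\psi_\nu=g'(C_\nu)$ and $\Psi_\nu(t)=\int_0^t\psi_\nu$. Write $C_1,\psi_1,\Psi_1$ for the case $\nu\equiv1$. We have $C_1/M\le C_\nu\le MC_1$ and $|C_{\tilde\nu}-C_\nu|\le\|\tilde\nu-\nu\|_\infty C_1$. The first inequality in (1) therefore gives, for $\nu,\tilde\nu\in\mathcal K_M$,
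$$M^{-A}\psi_1\le\psi_\nu\le M^A\psi_1,\qquad|\psi_{\tilde\nu}-\psi_\nu|\le K\|\tilde\nu-\nu\|_\infty\,\psi_1. \tag{5}$$
Because $q_0$ is relevant, (3) and (5) show that $\psi_1\le n^K$ on $[0,1-n^{-3}]$. Also $\psi_1\ge g'(Mn)\ge n^{-K}$. Hence $n^{-K}\le\Psi_1\le n^K$ on the interval $I=[n^{-3},1-n^{-3}]$.

Let $m=\lceil N/2\rceil$, $p=\lceil N/10\rceil$ and $\eta=\eta_0/\sqrt m$, where $\eta_0\le1$ is a small constant chosen in Step 4. Cut $I$ into $J\le K\sqrt N\log n$ pieces, on each of which $\Psi_1$ grows by a factor of at most $1+\eta$. For large $K_0$ we have $J\le N/4$ and $2p+J\le N-m$. So there is an $m$-dimensional subspace $W\subset V$ whose members integrate to zero on every piece and vanish to order $p$ at both $0$ and $1$.

Markov's inequality says that $\|u'\|_\infty\le2n^2\|u\|_\infty$ for polynomials of degree at most $n$ on $[0,1]$. For $u\in W$, it has two consequences:
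$$\|u\|_\infty\le n^K\int_I|u|\Psi_1,\qquad |u(t)|\le e^{-p}\|u\|_\infty\quad\text{for }t\notin I. \tag{6}$$
The first holds because $|u|\ge\|u\|_\infty/2$ on an interval of length $1/(4n^2)$, at least half of which lies in $I$. The second follows from Taylor's theorem, which gives $|u(t)|\le(2n^2\cdot n^{-3})^p\|u\|_\infty$.

By a theorem of Lewis (1978), $W$ has a basis $u_1,\dots,u_m$ such that
$$\int_I\frac{u_iu_j}{S}\,\Psi_1=\mathbf 1_{\{i=j\}},\qquad\text{where }S=\Big(\sum_iu_i^2\Big)^{1/2}.$$
(This is the first-order condition for maximizing the determinant of the basis subject to $\int_IS\Psi_1=m$.) For $a\in\mathbb R^m$ with Euclidean norm $|a|$, define
$$u_a=\sum_ia_iu_i,\qquad f_a=\frac{u_a}{\sqrt{S^2+\tau^2}},\qquad\text{where }\tau=\Big(2\int_I\Psi_1\Big)^{-1}.$$
We claim that
$$\|f_a\|_\infty\le|a|,\qquad\int_I|u_a|\Psi_1\le\sqrt m\,|a|,\qquad\int_Iu_af_a\Psi_1\ge\tfrac12|a|^2. \tag{7}$$
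The first bound holds because $|u_a|\le|a|S$. The second is Cauchy–Schwarz, using $\int_Iu_a^2\Psi_1/S=|a|^2$ and $\int_IS\Psi_1=m$. The third follows from the pointwise bound $u_a^2/S-u_af_a\le\tau|a|^2$.

Finally, (6) and (7) give $\|u_a\|_\infty\le n^K|a|$. Since $\tau\ge n^{-K}$, Markov's inequality and the chain rule give
$$\|f_a\|_{C^{2r+3}}\le n^K|a|. \tag{8}$$

**Step 4: The equations are sensitive to $\nu$.** Let $\Gamma_a(\nu)=\int_Iu_a\nu\Psi_\nu$. Suppose that $\nu$ and $\tilde\nu=\nu+f_a$ both lie in $\mathcal K_M$. Then
$$\Gamma_a(\tilde\nu)-\Gamma_a(\nu)=\int_Iu_af_a\Psi_{\tilde\nu}+\int_Iu_aD,\qquad\text{where }D=\nu\,(\Psi_{\tilde\nu}-\Psi_\nu).$$
Since $u_af_a\ge0$, (5) and (7) show that the first term is at least $M^{-A}|a|^2/2$.

For the second term, (5), (7) and the inequality $\Psi_1\le\psi_1$ give $|D'|\le K|a|\psi_1$. So on each piece, the oscillation of $D$ is at most $K|a|\eta$ times the minimum of $\Psi_1$ on that piece. As $u_a$ integrates to zero on each piece,
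$$\Big|\int_Iu_aD\Big|\le K|a|\eta\int_I|u_a|\Psi_1\le K\eta_0|a|^2,$$
where $K$ does not depend on $\eta_0$. Choosing $\eta_0$ small, we obtain
$$\Gamma_a(\nu+f_a)-\Gamma_a(\nu)\ge M^{-A}|a|^2/4. \tag{9}$$

**Step 5: Approximate solutions are unlikely.** Consider the closed set
$$E=\{\nu\in\mathcal K_M:\ |\Gamma_a(\nu)|\le\varepsilon|a|\text{ for all }a\in\mathbb R^m\}.$$
By (9), if $\nu$ and $\nu+f_a$ both lie in $E$, then $|a|\le8M^A\varepsilon$.

By (8), the $j$th Chebyshev coefficient of $f_a$ is at most $n^K|a|(1+j)^{-2r-3}$ in absolute value. So adding $f_a$ to $\nu_0+\delta\xi$ amounts to shifting the sequence $(Z_j)$ by a square-summable sequence of norm at most $n^K|a|/\delta$. These shifts form an $m$-dimensional space.

The component of $(Z_j)$ in this space is a standard Gaussian vector, independent of the remaining component. Given the remaining component, the values for which $\nu_0+\delta\xi\in E$ form a set of diameter at most $n^K\varepsilon/\delta$. The Gaussian density is at most one, so for large $K_1$,
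$$\Pr[\nu_0+\delta\xi\in E]\le(n^K\varepsilon/\delta)^m\le e^{-4N\ell}. \tag{10}$$

**Step 6: Conclusion.** Suppose that $\nu\in\mathcal K_M$ and that the optimum for some $M$-bounded pool has at least $N$ soft steps. Take its class and the space $V$ from Step 2. We show that $\nu$ lies in the corresponding set $E$. By (4),
$$\Gamma_a(\nu)=\int_Iu_a\nu(\Psi_\nu-\Psi)-\int_{[0,1]\setminus I}u_a\nu\Psi .$$
On $[0,1-n^{-3}]$, both $\psi$ and $\psi_\nu$ are at most $n^K$, and $|C-C_\nu|\le M\varepsilon_1$. The second inequality in (1) gives $|g''|\le n^K$ between $C(t)$ and $C_\nu(t)$. So the first integral is at most $n^K\varepsilon_1|a|$ in absolute value, and this is at most $\varepsilon|a|/2$ for large $K_2$.

By (3) and (6), the second integral is at most $n^Ke^{-p}|a|$ in absolute value. Since $p\ge K_0^2\ell/10$, this is at most $\varepsilon|a|/2$ for large $K_0$. Hence $\nu\in E$.

Let $E_{n,M}$ be the union of the sets $E$ over all classes and all spaces $V$, taken to be empty if $N>n$. By Steps 1 and 2 and by (10), for large $K_0$,
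$$\Pr[\nu_0+\delta\xi\in E_{n,M}]\le\exp\big(K_3\ell\sqrt{n\ell}+3N\ell-4N\ell\big)\le e^{-N\ell/2}\le e^{-\sqrt n}.$$
This proves part 1.

For part 2, take $\delta=1$. The sets $E_{n,M}$ are closed and do not depend on $\nu_0$. By the Borel–Cantelli lemma, the law of $\xi$ assigns zero mass to every translate of $\bigcup_{M\in\mathbb N}\limsup_nE_{n,M}$. So this set is negligible, and part 2 holds outside it (rounding $M$ up to an integer). ∎

### B.3 Proofs of Theorems 3 and 1

Fix $\nu\in\mathcal A$ and $\beta>0$, and consider the solution of the budget problem. Constants may now depend on $\nu$ and $\beta$. We identify a step $k$ with its position $k/n$. Define
$$H(t)=t\theta(t),\qquad\varphi=H'>0,\qquad\mu=\frac1\beta\int\psi C,\qquad\rho=\Psi-\mu H .$$
By (3), $0<\mu\le K$ and $\int|\rho|\le K$. Also $\rho'=\psi-\mu\varphi$, and $\rho(t)+Kt^2$ is convex.

Applying (2) to the contest with $k$ equal prizes gives $\Lambda_k\le\mu k/n$. Moreover, $\sum_kd_k(\mu k/n-\Lambda_k)=-\mu v_n\le0$. Hence $v_n=0$, and since $\nu H=t$,
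$$R_k:=\int b_k\nu\rho=\Lambda_k-\frac{\mu k}n\le0,\qquad\text{with equality at every step.} \tag{11}$$

Call $\omega\ge2/n$ a *window at $s$* if $[s-12\omega,s+12\omega]\subset(0,1)$ and $b_l(t)\le n^{-20}$ whenever $|l/n-s|\le10\omega$ and $|t-l/n|\ge\omega$. By Lemma 1(1), for each fixed $\lambda\ge1$ and large $n$, $\lambda\omega_n$ is a window at every point of a given compact subset of $(0,1)$.

**Lemma 6.** If $\omega$ is a window at $s$, then $\rho\le K\omega^2$ on $[s-5\omega,s+5\omega]$. If $s$ is also a step, then $|\rho|\le K\omega^2$ and $|\rho'|\le K\omega$ on $[s-\omega,s+\omega]$. The constant $K$ does not depend on $s$ or $\omega$.

*Proof.* Let $\hat\rho(t)=\rho(t)+K(t-s)^2$, which is convex. For $|l/n-s|\le10\omega$, let $P_l$ be the probability measure with density proportional to $b_l\nu$ on $[l/n-\omega,l/n+\omega]$. By (11), $\int\rho\,dP_l\le Kn^{-20}$. Jensen's inequality then gives $\hat\rho\le K\omega^2$ at the mean of $P_l$. There are such means on both sides of $[s-5\omega,s+5\omega]$, so by convexity $\hat\rho\le K\omega^2$ on this interval.

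If $s=k/n$ is a step, then also $\int\rho\,dP_k\ge-Kn^{-20}$. So $\hat\rho(y)\ge-K\omega^2$ for some $y$ within $\omega$ of $s$. For $|t-s|\le3\omega$, convexity gives $\hat\rho(t)\ge2\hat\rho(y)-\hat\rho(2y-t)\ge-K\omega^2$. A convex function bounded in absolute value by $K\omega^2$ on $[s-3\omega,s+3\omega]$ has slope $O(\omega)$ on $[s-\omega,s+\omega]$. ∎

**Proof of Theorem 3.** Suppose that along some subsequence the number of steps is $o(\sqrt{n\log n})$. We pass to further subsequences freely, and write $\omega=\omega_n$.

**Step 1: There are steps near the top.** We may assume that $\mu\to\mu_\infty$ and that the set of steps converges in the Hausdorff metric to a compact set $\mathcal Z\subset[0,1]$. Since $C$ is decreasing and $tC(t)\le K$, we may also assume by Helly's theorem that $C\to C_\infty$ pointwise on $(0,1)$.

By (3), $g'(C_\infty)$ is finite, where $g'(0)$ means $g'(0+)$. Moreover, $\Psi$ converges locally uniformly on $[0,1)$ to $\Psi_\infty(t)=\int_0^tg'(C_\infty)$. Lemma 6 gives $\Psi_\infty\le\mu_\infty H$ on $(0,1)$, with equality on $\mathcal Z\cap(0,1)$. In particular $\mu_\infty>0$. By Lemma 1(1) and (3), $C_\infty$ is constant on each component of $(0,1)\setminus\mathcal Z$.

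We claim that $\mathcal Z\cap(0,1)$ accumulates at $0$. If not, $C_\infty$ equals a constant $y$ on an interval $(0,s)$, where either $s\in\mathcal Z\cap(0,1)$ or $s=1$. On this interval $tg'(y)\le\mu_\infty t\theta(t)$, so $g'(y)\le\mu_\infty\theta(0)$.

If $s<1$, equality at $s$ gives $g'(y)=\mu_\infty\theta(s)>\mu_\infty\theta(0)$, a contradiction.

Suppose $s=1$. The functions $Cg'(C)\le g(C)$ are uniformly integrable, because $\int C\le K$ and $g$ is sublinear at infinity. Hence $\mu_\infty\beta=yg'(y)\le\mu_\infty\theta(0)y$. On the other hand, $\beta=\int tq=\int\varphi C$, so Fatou's lemma gives $\beta\ge\theta(1)y$. Thus $\theta(1)y\le\beta\le\theta(0)y$. This is impossible, because $\beta>0$ and $\theta(1)>\theta(0)$. The claim follows.

Since $\varphi'(0)=2\theta'(0)>0$, there is $\bar t\in(0,1)$ with $\varphi'\ge1/K$ on $[0,\bar t\,]$. By the claim, we can fix $s_1<s_2$ in $\mathcal Z\cap(0,\bar t\,)$.

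**Step 2: A first approximation.** Let $x<x'$ be consecutive steps in $[s_1/2,\bar t\,]$ with $x'-x>2\omega$. By Lemma 1(1) and (3), $C$ varies by at most $Kn^{-19}$ on $[x+\omega,x'-\omega]$. The same is then true of $\psi$, by (3) and the second inequality in (1). Lemma 6 gives $\psi-\mu\varphi=O(\omega)$ at both ends of this interval. So $\varphi(x'-\omega)-\varphi(x+\omega)\le K\omega$, and hence $x'-x\le K\omega$.

Thus every point of a given compact subinterval of $(s_1,s_2)$ lies within $K\omega$ of a step. Lemma 6, applied with window $K\omega$, shows that on any such subinterval
$$|\rho|\le K\omega^2,\qquad|\psi-\mu\varphi|\le K\omega. \tag{12}$$

Fix a nondegenerate compact interval $I\subset(s_1,s_2)$, and a point $s$ with $\max I<s<s_2$. By (12) at $s$ and the strict monotonicity of $\varphi$, we have $\mu\varphi\le\psi(s)-1/K$ on $I$. So on $I$, the values of $\mu\varphi$ remain in a fixed compact subset of $(0,g'(0+))$, which is the range of $g'$. On $I$ we may therefore define
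$$C^*=(g')^{-1}(\mu\varphi),\qquad q^*=-\theta\,(C^*)',\qquad e=C-C^*.$$
Uniformly in $n$, the function $q^*$ is Lipschitz and lies between $1/K$ and $K$. Since $\rho'=g'(C)-g'(C^*)$, we have
$$|e|\le K\omega,\qquad e\rho'\le-e^2/K,\qquad e'=-\nu(q-q^*). \tag{13}$$
In particular, $C$ falls by at most $Kh$ over any subinterval of $I$ of length $h\ge\omega$. Together with Lemma 1(1), this shows that for such a subinterval $I'$ at distance at least $\omega$ from the ends of $I$,
$$\int_{I'}q\le Kh,\qquad\sum_{k/n\in I'}d_k\le Kh. \tag{14}$$

**Step 3: A sharper approximation.** Fix $t_1<t_2$ in the interior of $I$. Put $d_k^*=q^*(k/n)/(n-1)$ and
$$\tilde q=\sum_{t_1\le k/n\le t_2}(d_k-d_k^*)\,b_k.$$
By (11), $\int\tilde q\nu\rho=-\sum d_k^*R_k\ge0$. We split this integral into three regions.

- At distance at least $\omega$ from $[t_1,t_2]$, we have $|\tilde q|\le Kn^{-19}$. This region contributes $O(n^{-19})$.
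- Within $\omega$ of $t_1$ or $t_2$, we have $|\tilde q|\le q+K$. By (12) and (14), this region contributes $O(\omega^3)$.
- On $I_1=[t_1+\omega,t_2-\omega]$, we have $\tilde q=q-q^*+O(\omega)$. This is because $q^*$ is Lipschitz and the weights $b_k(t)/(n-1)$ sum to one and concentrate on $|k/n-t|<\omega$. By (12) and (13), this region contributes $-\int_{I_1}e'\rho+O(\omega^3)$.

We integrate the last term by parts. The boundary terms are $O(\omega^3)$, so $\int_{I_1}e\rho'\ge-K\omega^3$. By (13),
$$\int_{I_1}e^2\le K\omega^3. \tag{15}$$

Let $h=n^{-2/5}$, and fix a nondegenerate compact interval $I_2\subset(t_1,t_2)$. Call $t_0\in I_2$ *good* if $\int_{t_0-h}^{t_0+h}e^2\le n^{-9/5}$. By (15) and Fubini's theorem, the points of $I_2$ that are not good have measure at most $Kh\omega^3n^{9/5}$, which tends to zero.

**Step 4: Every good point is close to a step.** Fix a real Schwartz function $\chi$ such that $\chi(x)\le0$ for $|x|\ge1$, $\int_{\mathbb R}\chi>0$, and the Fourier transform $\hat\chi$ is supported in some interval $[-\Omega,\Omega]$. For example, take $\chi(x)=(1-x^2)\chi_0(Lx)^2$, where $\chi_0\ne0$ is a real Schwartz function with compactly supported Fourier transform and $L$ is large.

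Let $\lambda=\Omega\sqrt{10/\log n}$, and define $f$ by $\hat f(y)=\lambda\hat\chi(\lambda y)e^{y^2/2}$. On the support of $\hat f$, we have $e^{y^2/2}\le n^{1/20}$. Each fixed derivative of $\hat f$ is therefore at most $n^{1/20}$ times a power of $\log n$. Hence, with $Z$ standard normal,
$$\mathbb Ef(x+Z)=\chi(x/\lambda),\qquad\int_{\mathbb R}f=\lambda\int_{\mathbb R}\chi,\qquad|f(x)|+|f'(x)|\le\frac{Kn^{1/10}}{(1+|x|)^{101}}.$$

Let $t_0$ be good. Put $\sigma=\sqrt{t_0(1-t_0)/n}$, $\zeta(t)=f((t-t_0)/\sigma)$ and $U=[t_0-h,t_0+h]$. Then $|\zeta(t)|\le Kn^{-10}$ for $|t-t_0|\ge h/2$. We evaluate $X=\int\zeta q$ in two ways.

First, $X=\int_U\zeta q^*+\int_U\zeta(q-q^*)+O(n^{-9})$. Since $q^*$ is Lipschitz,
$$\int_U\zeta q^*=q^*(t_0)\,\sigma\lambda\int_{\mathbb R}\chi+O(n^{-9/10}).$$
By (13), integration by parts and Cauchy–Schwarz,
$$\Big|\int_U\zeta(q-q^*)\Big|\le\|(\zeta\theta)'\|_{L^2(U)}\|e\|_{L^2(U)}+Kn^{-10}\le Kn^{1/10+1/4-9/10}=Kn^{-11/20}.$$
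As $\sigma\lambda$ is of order $(n\log n)^{-1/2}$, it follows that for large $n$,
$$X\ge\frac1{K\sqrt{n\log n}}. \tag{16}$$

Second, $X=\sum_kd_k\,\mathbb E\zeta(B_k)$. By Lemma 1(1) and (3), the terms with $k/n\notin U$ contribute $O(n^{-9})$. For $k/n\in U$, Lemma 1(3) gives a coupling with $\mathbb E|B_k-k/n-\sigma Z|\le K\sigma h$. Since $|\zeta'|\le Kn^{1/10}/\sigma$,
$$\mathbb E\zeta(B_k)=\chi\Big(\frac{k/n-t_0}{\sigma\lambda}\Big)+O(n^{1/10}h).$$
Suppose that no step lies within $\sigma\lambda$ of $t_0$. Then the first term is nonpositive whenever $d_k>0$, and (14) gives $X\le Kn^{1/10}h^2=Kn^{-7/10}$. This contradicts (16).

So every good point lies within $K/\sqrt{n\log n}$ of a step. The good points fill at least half of $I_2$, so there are at least $\sqrt{n\log n}/K$ steps. This contradicts the choice of the subsequence. ∎

**Proof of Theorem 1.** The number of different prizes is the number of steps plus one, and in the budget problem at most one step is sharp. For given $\nu\in\mathcal A$ and $\beta>0$, choose $M$ so that $\nu\in\mathcal K_M$ and the pool is $M$-bounded. Theorem 2(2) gives the upper bound, and Theorem 3 gives the lower bound. ∎

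### B.4 Proof of Proposition 1

We keep the notation of Section B.3. We use the Chernoff bound that a binomial variable with mean $\bar m$ equals $j$ with probability at most $\exp\big(-(\bar m-j)^2/(2\max\{\bar m,j\})\big)$. We apply it to $b_l(t)=(n-1)\Pr[\mathrm{Bin}(n-2,1-t)=n-1-l]$.

Let $\kappa\in(0,1)$ be small, and suppose that there is a step $s$ with $\kappa/\sqrt n\le1-s\le2\kappa/\sqrt n$. By the Chernoff bound, $\omega=\kappa/(20\sqrt n)$ is a window at $s$ for large $n$. Lemma 6 gives $|\rho(s)|\le K\omega^2$ and $|\rho'(s)|\le K\omega$. Hence $\psi(s)\le K_1$, where neither $K$ nor $K_1$ depends on $\kappa$. For every $t\in[0,1)$, expanding $\rho$ around $s$ gives
$$\rho(t)\ge-K\big(\omega^2+(t-s)^2\big)+\int_s^t\big(\psi(y)-\psi(s)\big)dy. \tag{17}$$
The integral is nonnegative because $\psi$ is increasing.

The budget constraint gives $\sum_{l\ge3n/4}d_l\le4\beta/3$. Also $\Pr[B_l>1-2x/n]\le2x$ for all $l$ and $x>0$. With Lemma 1(1), these show that $C(1-2x/n)\le Kx+o(1)$. Since $g'(0+)=\infty$, we can fix $x\in(0,1/2)$, independent of $\kappa$, such that $\psi\ge K_1+1$ on $[1-2x/n,1)$ for large $n$.

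The integral in (17) is then at least $x/n$ on $[1-x/n,1)$. The variable $B_{n-1}$ falls in this interval with probability at least $x/2$, and $\mathbb E(1-B_{n-1})^2\le2/n^2$. Therefore
$$R_{n-1}\ge\frac{\nu(1)\,x^2}{2n}-K\Big(\frac{\kappa^2}n+\frac1{n^2}\Big).$$
This is positive for small $\kappa$ and large $n$, contradicting (11). So there is no step $k$ with $\kappa\sqrt n\le n-k\le2\kappa\sqrt n$, and at least $\kappa\sqrt n$ ranks share a prize.

It remains to show that this prize is positive. If it were zero, every step would satisfy $n-k>2\kappa\sqrt n$. The Chernoff bound would then give $C(1-\kappa/\sqrt n)\le n^Ke^{-\kappa\sqrt n/K}$. However, integrating the second inequality in (1) from $0$ gives $(1+g'(y))^{1-A}\le A(A-1)y$. Together with (3), this shows that $C(1-\kappa/\sqrt n)\ge n^{-K}$ for large $n$, a contradiction. ∎

## Appendix C: Proofs for Section 4

**Proof of Lemma 4.** Suppose rank $i$ receives grade $z$ with probability $\pi_i(z)$. By Bayes' rule, $v=\Pi v^*$, where
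$$\Pi_{ij}=\sum_z\frac{\pi_i(z)\pi_j(z)}{\sum_l\pi_l(z)}$$
and the sum runs over the grades that are used. This matrix is doubly stochastic, so $v$ is feasible.

Conversely, let $v$ be feasible with $s$ soft steps. Consider the polytope of feasible contests whose steps are all steps of $v$ and whose partial sums equal $Y_k^*$ at every sharp step $k$ of $v$. It contains $v$. Its members are determined by their partial sums at the soft steps of $v$, so it has dimension at most $s$.

By Lemma 5, an extreme point of this polytope has no soft step. Its partial sums therefore interpolate $Y^*$ linearly between cutoffs placed at its own steps and at the sharp steps of $v$. So it is induced by the deterministic scheme with these cutoffs. By Carathéodory's theorem, $v$ is an average of at most $s+1$ extreme points, and the corresponding lottery induces $v$. ∎

**Proof of Proposition 2.** At the optimum, the $\Lambda_k$ are finite by (3). Suppose they are finite, and let $\pi_k=2\bar\Lambda_k-\bar\Lambda_{k-1}-\bar\Lambda_{k+1}\ge0$. For any feasible $\tilde v$, summation by parts gives
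$$\sum_k\tilde d_k\Lambda_k\le\sum_k\tilde d_k\bar\Lambda_k=\sum_{k=1}^{n-1}\pi_k\tilde Y_k-Y_n^*\bar\Lambda_{n-1}\le\sum_{k=1}^{n-1}\pi_kY_k^*-Y_n^*\bar\Lambda_{n-1}.$$
Both inequalities are equalities for the deterministic scheme with cutoffs $\{k:\Lambda_k=\bar\Lambda_k\}$. So (2) holds if and only if both are equalities for $\tilde v=v$. These are the two stated conditions. ∎

**Proof of Theorem 4.** The surplus of the pool is $\mathbb E[w(\theta)]-v_n^*$, which converges to $\mathbb E[w(\theta)]-w(\overline\theta)>0$. So the pools are $M$-bounded for some $M$ and all large $n$. Part 1 follows from Theorem 2(2), which holds for all such pools at once, and from Lemma 4.

For part 2, choose $M$ with $\nu\in\mathcal K_M$ and $1/M<\bar\beta<M$. We have $v_n^*\ge w(\overline\theta)$, and $\frac1n\sum_{i>\varepsilon n}v_i^*$ converges to $\int_\varepsilon^1w(\theta(t))\,dt$. So for large $n$,
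$$\sum_{i>\varepsilon n}(v_i^*-v_n^*)\le\eta n.$$

Suppose that the optimal contest has a sharp step $k\in[\varepsilon n,(1-\varepsilon)n]$. Then $\sum_{i>k}(v_i-v_n^*)\le\eta n$, and all terms of this sum are nonnegative. For $j=\lceil(1-3\varepsilon/4)n\rceil$, it follows that
$$\sum_{l\ge j}d_l=v_j-v_n\le\frac{\eta n}{j-k}\le\frac{4\eta}\varepsilon .$$
By Lemma 1(1) and (3), $C(1-\varepsilon/2)\le4M\eta/\varepsilon+o(1)$. But (3) also gives $g'(C(1-\varepsilon/2))\le K/\varepsilon^2$, where $K$ depends only on $c$ and $M$. Since $g'(0+)=\infty$, these two bounds are incompatible when $\eta$ is small and $n$ is large.

All steps between $\varepsilon n$ and $(1-\varepsilon)n$ are therefore soft, and Theorem 2(2) bounds their number. ∎
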